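\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthA}{Theorem}
\renewcommand{\themainthA}{\Alph{mainthA}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\arabic*)}}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Greedy bases for primitive groups with solvable stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite primitive permutation group whose point stabilisers are solvable. By theorems of Seress and Burness, $G$ has a base of size at most $5$. In 1996, Seress conjectured that the greedy algorithm always finds a base of size at most $4$ if $G$ is solvable. Brenner, del Valle and Roney-Dougal proved this for groups of odd order, and showed that the value $4$ is too small in general. We prove that every greedy base of $G$ has size bounded by an absolute constant. This establishes Seress's conjecture up to the value of the constant, and Cameron's Greedy Conjecture for all primitive groups with solvable stabilisers.
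\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem and results}

Let $G$ be a permutation group on a finite set $\Omega$. A \emph{base} for $G$ is a set of points fixed pointwise only by the identity, and $b(G)$ denotes the least size of a base. Computing $b(G)$ is NP-hard \cite{blaha}, and the natural substitute is the \emph{greedy algorithm}. It chooses each new point from a largest orbit of the pointwise stabiliser of the earlier points, and stops when this stabiliser is trivial. We write $\cG(G)$ for the largest size of a base that can arise in this way.

Blaha \cite{blaha} proved that $\cG(G)=O(b(G)\log\log|\Omega|)$, and gave intransitive groups attaining this bound. Cameron's Greedy Conjecture \cite{cam}, from 1999, asserts that $\cG(G)=O(b(G))$ for primitive groups. It has been verified for almost simple groups with sporadic socle \cite{dv}, for those with alternating socle apart from some actions on subsets \cite{dvrd}, and for groups of diagonal type \cite{hrd}.

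We are concerned with groups whose point stabilisers are solvable. Seress \cite{seress} proved that $b(G)\le4$ for every solvable primitive group, and Burness \cite{burness} obtained $b(G)\le5$ for every primitive group with solvable stabilisers. Vdovin \cite[Problem 17.41(b)]{kt} asked whether the latter bound extends to transitive groups with trivial solvable radical, and Baykalov \cite{bay} showed that it does for almost simple groups with socle $\PSL_n(q)$.

These theorems show that a short base exists, but not that the greedy algorithm finds one. Seress \cite{seress} conjectured that $\cG(G)\le4$ for solvable primitive $G$. Brenner, del Valle and Roney-Dougal \cite{bdr} proved that $\cG(G)=b(G)$ for primitive groups of odd order, and they constructed a solvable primitive group with $\cG(G)\ge5$. To our knowledge, no bound independent of the degree was known for solvable primitive groups in general. Our main result provides one, in the generality of Burness's theorem.

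\begin{Th}\label{main}
There is an absolute constant $c$ such that $\cG(G)\le c$ for every finite primitive permutation group $G$ with solvable point stabiliser. In particular, Cameron's Greedy Conjecture holds for these groups.
\end{Th}

\begin{Rem}
\begin{enumerate}
\item We do not determine the best value of $c$. It is at least $5$, and the value given by our proof is enormous.
\item No assumption is made on how the algorithm chooses between orbits of equal length.
\item We prove nothing about imprimitive groups with trivial solvable radical.
\end{enumerate}
\end{Rem}

By the O'Nan--Scott Theorem, a primitive group with solvable stabiliser is affine, almost simple or of product type. So Theorem \ref{main} is a consequence of the next two statements.

\begin{mainthA}\label{thA}
There is an absolute constant $c$ such that $\cG(K)\le c$ for every completely reducible solvable subgroup $K$ of $\GL_n(q)$, acting on $\mathbb{F}_q^n$.
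\end{mainthA}

\begin{mainthA}\label{thB}
There is an absolute constant $c$ such that $\cG(G)\le c$ for every primitive group $G$ of almost simple or product type with solvable point stabiliser.
\end{mainthA}

The proof of Theorem \ref{thA} does not use the classification of finite simple groups.

\subsection{Methods and ideas}

To bound the base size of a solvable group, one usually passes to a maximal solvable overgroup. This is not available for $\cG$, since the greedy choices for a subgroup need not resemble those for the whole group. We therefore have to work with arbitrary subgroups $K$ of a solvable wreath product $M\wr P$, acting on a set $W^X$ of vectors.

Let $v$ lie in a largest orbit of $K$. Suppose that the algorithm continues for many steps after choosing $v$. We then find many coordinates at which $v$ has achieved almost nothing, and we would like to reach a contradiction by changing $v$ there. The difficulty is that the new vector may acquire symmetries that $v$ did not have, which carry the altered coordinates to a distant part of $X$.

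We destroy these symmetries by writing one of five patterns on a block of coordinates, and then recolouring every block which carries one of these patterns. The patterns must be chosen so that exchanging them has no cost. We find them by applying a theorem of Bryant, Kov\'acs and Robinson \cite{bkr} to a normal subgroup supplied by the \emph{later} steps of the algorithm.

Breaking the symmetries of a wreath product with five colours is an idea of Seress \cite{seress}. The closest precedent for our recolouring is the argument for groups of odd order in \cite{bdr}, where a vector in a largest orbit is modified by changing signs. Bounds related to Lemma \ref{length} appear in \cite{gmp}.

\subsection{Further comments and implications}

One step of the proof is of independent interest. For a fixed solvable group $M\le\Sym(W)$, Theorem \ref{bounded} bounds $\cG(K)$ for all solvable $P$ and all $K\le M\wr P$. Taking $M=1$ and $|W|=2$ gives a greedy counterpart of Seress's colouring theorem.

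\begin{Cor}
There is an absolute constant $c$ such that $\cG(P)\le c$ for every finite solvable permutation group $P$, acting on the set of all subsets of its domain.
\end{Cor}

Section \ref{prelim} contains notation and preliminary lemmas, and the recolouring argument occupies Section \ref{recol}. We apply it to wreath products with $M$ fixed in Section \ref{secbounded}, and with $M$ large in Section \ref{seclarge}. Theorems \ref{thA} and \ref{thB} are deduced in Section \ref{secprim}.

\section{Definitions and preliminaries}\label{prelim}

Groups are finite and act on the right, and logarithms are to base $2$. We write $\ell(G)$ for the number of prime factors of $|G|$, counted with multiplicity, and $\fpr(g)$ for the proportion of points fixed by a permutation $g$. Subscripts which are points or sets denote stabilisers, and sets are stabilised setwise. A \emph{block} is a non-empty set whose images are pairwise equal or disjoint.

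\subsection{Solvable permutation groups}

We need the following known results.

\begin{Th}\label{known}
Let $P$ be a solvable permutation group of degree $n$.
\begin{enumerate}[font=\normalfont]
\item We have $|P|<3^n$ \cite{dixon}.
\item The points can be coloured with five colours so that only the identity preserves the colouring \cite[Theorem 1.2]{seress}.
\item If $P$ is primitive, then it is affine and $|P|\le n^4$ \cite{palfy,wolf}. In particular, the fixed points of a non-identity element form a proper affine subspace or the empty set, so there are at most $n/2$ of them.
\item If $P$ is $2$-transitive, then $n\le529$ or $P\le\mathrm{A\Gamma L}_1(n)$ \cite{huppert}.
\end{enumerate}
\end{Th}

\begin{Th}[\cite{bkr}; see also \cite{lmm}]\label{BKR}
There is an absolute constant $c_0$ with the following property. Let $\Lambda$ be a solvable group, and let $V$ be a module over a finite field, induced from a module of dimension $a$ for a subgroup of index $n\ge2$. Then every submodule of $V$ can be generated by at most $c_0an/\sqrt{\log n}$ elements.
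\end{Th}

\begin{Lem}\label{affine}
Let $Q$ be a solvable primitive group of degree $k$.
\begin{enumerate}[font=\normalfont]
\item If $S\le Q$ has an orbit of length greater than $R^3$, then at least $k/2$ points lie in $S$-orbits of length at least $R$.
\end{enumerate}
The following hold if $k\ge k_0$, where $k_0$ is an absolute constant.
\begin{enumerate}[font=\normalfont,resume]
\item If $|W|\ge2$, then $Q$ has at least five regular orbits on $W^k$.
\item Let $E$ and $Z$ be disjoint sets of points with $|Z|\ge k/2$. There are disjoint sets $F,U\subseteq Z$ with $|F|\ge k/10$ and $|U|\ge k/200$ such that, if $g\in Q$ maps $E\cup F\cup J$ to $E\cup F\cup J'$ for some $J,J'\subseteq U$, then $g$ fixes $F\cup U$ pointwise.
\end{enumerate}
\end{Lem}

\begin{proof}
Identify the points with the elements of a vector space on which $Q$ acts affinely.

(1) Suppose that more than $k/2$ points lie in orbits of length less than $R$. Then every point can be written as $x+y-z$ with $x,y,z$ of this kind. Its stabiliser contains $S_x\cap S_y\cap S_z$, which has index less than $R^3$, a contradiction.

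(2) A non-identity element fixes a proportion at most $2^{-k/4}$ of $W^k$. For large $k$, at least half of $W^k$ therefore lies in regular orbits, and there are at least $2^{k-1}/k^4\ge5$ such orbits.

(3) Choose an affine subspace $\Phi$ maximising $|Z\cap\Phi|^2/|\Phi|$, and put $Z_1=Z\cap\Phi$. Then $|Z_1|\ge|Z_1|^2/|\Phi|\ge|Z|^2/k\ge k/4$. A proper affine subspace of $\Phi$ contains at most $|Z_1|/\sqrt2$ points of $Z_1$. Hence each $g\in Q$ either fixes $Z_1$ pointwise or moves at least $k/16$ of its points.

Fix $U\subseteq Z_1$ of size $\lceil k/200\rceil$, and let $F$ be a uniformly random subset of $Z_1\setminus U$. Let $g$ move at least $k/16$ points of $Z_1$. For large $k$, there are at least $k/20$ points $y\in Z_1\setminus U$ with $y^g\notin U\cup\{y\}$. Among them we can choose at least $k/60$ for which the pairs $\{y,y^g\}$ are disjoint. If $g$ maps $E\cup F\cup J$ to $E\cup F\cup J'$, then each chosen $y$ lies in $F$ exactly when $y^g\in E\cup F$. These events are independent and have probability $1/2$.

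So the required property fails with probability at most $k^42^{-k/60}$, while $|F|\ge k/10$ with probability at least $1/2$.
\end{proof}

\subsection{Wreath products}

From now on $M\le\Sym(W)$ and $P\le\Sym(X)$ are solvable, and $|W|\ge2$. The group $M\wr P$ acts on $W^X$. We call the elements of $X$, $W$ and $W^X$ \emph{coordinates}, \emph{values} and \emph{vectors}. If $B\subseteq X$ and $w\in W^B$, then $g\in M\wr P$ maps $w$ to an element $w^g$ of $W^{B^g}$.

An element \emph{acts trivially at} $x\in X$ if it fixes $x$ and induces the identity on the $x$-th copy of $W$. For $K\le M\wr P$, let $K(x)\le M$ be the group induced on this copy by $K_x$. Let $K[x]\le K(x)$ be the group of elements of $K$ acting trivially at every coordinate other than $x$.

Suppose that $P$ transitively permutes the parts of a partition of $X$ into \emph{cells} of size $s$. After reordering the coordinates, we have
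\begin{equation}\label{group}
M\wr P\le(M\wr T)\wr P',
\end{equation}
where $T$ is the group induced on a cell by its stabiliser and $P'$ is the group induced on the set of cells. So we may regard the cells as coordinates, with values in $W^s$.

\begin{Def}
Let $M_0\le\Sym(W_0)$ fix a point $\alpha$, where $|W_0|\ge2$. A solvable subgroup of $M_0\wr\Sym(s_1)\wr\dots\wr\Sym(s_j)$ with all $s_i\ge2$, acting on $W_0^{s_1\cdots s_j}$, is said to have \emph{depth} $j$.
\end{Def}

If $M$ has depth $j$, then so do its subgroups, and the group $M\wr T$ in \eqref{group} has depth $j+1$ when $s\ge2$.

\begin{Lem}\label{pairs}
Let $M$ have depth $13$, and let $\beta\in W_0\setminus\{\alpha\}$. There are values $\lambda_i,\mu_i$ $(1\le i\le1329)$, lying in pairwise distinct $M$-orbits, with $M_{\mu_i}\le M_{\lambda_i}$. Their entries all lie in $\{\alpha,\beta\}$, and at least a quarter of the entries of each are equal to $\beta$.
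\end{Lem}

\begin{proof}
The entries of a value fall into $s_{13}\ge2$ parts of size $s\ge2^{12}$, and $M$ permutes these parts. Let $\lambda_i$ have exactly $s-i$ entries $\beta$ in the first part, none in the second, and $s$ in each remaining part. Obtain $\mu_i$ from $\lambda_i$ by changing $s-1330$ entries of the second part to $\beta$. The multiset recording the number of entries other than $\alpha$ in each part separates the orbits. It also shows that $M_{\mu_i}$ stabilises the second part, and hence fixes $\lambda_i$.
\end{proof}

\begin{Lem}\label{length}
There is an absolute constant $c_1$ with the following property. Let $\Lambda\trianglelefteq A\le M\wr P$, and suppose that every $\Lambda$-orbit on $X$ has length at least $R\ge4$. Then
$$\ell(A/\Lambda)\le c_1|X|\,\frac{\log(3|M|)}{\sqrt{\log R}}.$$
\end{Lem}

\begin{proof}
Let $X_1,\dots,X_r$ be the $A$-orbits on $X$, and let $A_i$ consist of the elements of $A$ acting trivially at all coordinates in $X_1\cup\dots\cup X_i$. It suffices to prove the bound for $\ell(A_{i-1}\Lambda/A_i\Lambda)$, with $|X_i|$ in place of $|X|$.

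Choose a block system $\Sigma$ for $A$ on $X_i$ whose block size $s$ is as large as possible subject to $s\le\sqrt R$. Let $N$ be the kernel of $A_{i-1}$ on $\Sigma$. A minimal block properly containing a member of $\Sigma$ has size $sk>\sqrt R$, and its stabiliser acts primitively on the $k$ members of $\Sigma$ inside it. By Theorem \ref{known},
$$\ell(A_{i-1}/N)\le\frac{|X_i|}{sk}\log(3k^4)=O\bigl(|X_i|/\sqrt{\log R}\bigr).$$

For $\sigma\in\Sigma$, let $Q_\sigma$ be the group induced by $A_\sigma$ on $W^\sigma$, so $\ell(Q_\sigma)\le s\log(3|M|)$. The group $N/A_i$ embeds in $\prod_\sigma Q_\sigma$. Take a chief series of one $Q_\sigma$ and transport it to the others by $A$. This gives an $A$-invariant series of $N/A_i$, each factor $V$ of which is a submodule of a module $\bigoplus_\sigma V_\sigma$, where $V_\sigma$ is a chief factor of $Q_\sigma$.

As a $\Lambda$-module, $\bigoplus_\sigma V_\sigma$ is a direct sum of modules induced from subgroups of index at least $R/s\ge\sqrt R$. By Theorem \ref{BKR}, $V$ has $O(\ell(V_\sigma)|\Sigma|/\sqrt{\log R})$ generators as a $\Lambda$-module, so the same bound holds for $\ell(V/[V,\Lambda])$. Since $\Lambda$ is normal in $A$, the factor of $N\Lambda/A_i\Lambda$ corresponding to $V$ is a quotient of $V/[V,\Lambda]$. Summing over the factors completes the proof.
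\end{proof}

We now fix an absolute constant $c_2$ so large that, for every $M$, the number
\begin{equation}\label{defR}
R(M)=2^{c_2(\log3|M|)^2}
\end{equation}
exceeds both $k_0$ and $1600|M|$, and the bound in Lemma \ref{length} is at most $|X|/400$ when $R=R(M)$.

\subsection{Runs}

The following weakening of the greedy algorithm is better suited to induction.

\begin{Def}
A \emph{run} in a permutation group $K$ is a sequence $(K_t,v_t)_{t\ge0}$ such that $K_0\le K$, the point $v_t$ lies in a largest orbit of $K_t$, and $K_{t+1}$ is a subgroup of the stabiliser of $v_t$ in $K_t$. We write $\gamma(M)$ for the least $c$ such that $K_c=1$ for every solvable $P$ and every run in $M\wr P$. If there is no such $c$, then $\gamma(M)=\infty$.
\end{Def}

\begin{Lem}\label{restrict}
Let $K$ act on $\Omega$ and $\Omega'$, and let $(K_t,(\omega_t,\omega_t'))$ be a run for the action on $\Omega\times\Omega'$. Let $L_t$ be the group induced on $\Omega$ by the stabiliser of $\omega'_t$ in $K_t$. Then $(L_t,\omega_t)$ is a run. If $L_t=1$, then $K_{t+1}$ acts trivially on $\Omega$.
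\end{Lem}

\begin{proof}
No point $(\omega,\omega'_t)$ has a smaller stabiliser in $K_t$ than $(\omega_t,\omega'_t)$, so $\omega_t$ lies in a largest $L_t$-orbit. The group induced by $K_{t+1}$ on $\Omega$ contains $L_{t+1}$, is contained in $L_t$, and fixes $\omega_t$.
\end{proof}

In particular, a run in $M\wr P$ can be \emph{restricted}, from time $t$ onwards, to any $K_t$-invariant set of coordinates. Restriction does not increase the indices $|K_{t'}(x):K_{t'}[x]|$. To bound the length of a run, it is enough to bound the lengths of its restrictions to the parts of an invariant partition of $X$.

\begin{Lem}\label{local}
Let $(K_t,v_t)$ be a run in $M\wr P$, and let $O$ be the $K_t$-orbit of a coordinate $x$.
\begin{enumerate}[font=\normalfont]
\item After relabelling the copies of $W$ by elements of $M$, the restriction of the run to $O$ lies in $K_t(x)\wr P'$ with $P'$ solvable. So $K_{t+c+1}$ acts trivially at $x$ if $c\ge\gamma(K_t(x))$.
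\item The group $K_{t+c+1}$ acts trivially at $x$ if $c\ge|O|\log(3|M|)$.
\item If $M$ has at least five regular orbits on $W$, then $\gamma(M)\le1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is the usual embedding into a wreath product. For (2), the restricted run starts with a group of order at most $(3|M|)^{|O|}$, and each step at least halves the order of a non-trivial group. For (3), colour $X$ as in Theorem \ref{known}(2) and use values from five distinct regular orbits as the colours. The resulting vector lies in a regular orbit of $M\wr P$, and hence of each of its subgroups.
\end{proof}

\section{Recolouring a vector}\label{recol}

Throughout this section $R=R(M)$.

\subsection{Frames}

\begin{Def}\label{frame}
Let $G\le M\wr P$ and $u\in W^X$. Let $B\subseteq X$ be a block for $G$, and let $U\subseteq Y\subseteq B$ be such that $M$ fixes $u(x)$ for all $x\in Y$. Suppose that $w\in W^B$ agrees with $u$ on $B\setminus Y$. Suppose also that each $x\in U$ is given a value $\beta_x$, outside the $M$-orbit of $w(x)$, with $M_{\beta_x}\le M_{w(x)}$.

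For $J\subseteq U$, let $w_J$ be obtained from $w$ by putting $\beta_x$ at each $x\in J$. Let $u_J$ be the vector equal to $w_J$ on $B$ and to $u$ elsewhere. These data form a \emph{frame} if
\begin{equation}\label{rigid}
g\in G_B\text{ and }w_J^g=w_{J'}\quad\Longrightarrow\quad g\text{ fixes every coordinate in }Y.
\end{equation}
\end{Def}

In the situation of \eqref{rigid} it follows that $J=J'$, that $g$ fixes $w_I$ for all $I\subseteq J$, and that $g$ fixes $u|_B$. We use these facts without further comment. The next lemma says that, under suitable conditions, we may ignore the symmetries of $u_I$ that move $B$.

\begin{Lem}\label{core}
Consider a frame with $|U|\ge|B|/200$. Suppose that $S\le G_{B,u}$ has the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item every coordinate in $Y$ lies in an $S$-orbit of length at least $R$;
\item if $g\in G$, $B^g\ne B$ and $u|_{B^g}=w_J^g$ for some $J$, then $S$ acts trivially at every coordinate in $U^g$.
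\end{enumerate}
Then there are $I\subseteq U$ and $u'\in W^X$ such that $|G_{u'}|\le|G_{B,u_I}|$. Moreover, $u'$ differs from $u_I$ only at $G$-images of coordinates $x\in U$, and there its value lies in the $M$-orbit of $w(x)$ or of $\beta_x$.
\end{Lem}

\begin{proof}
{\bf Step 1.} Call an image $B'$ of $B$ \emph{marked} in a vector $z$ if $z|_{B'}=w_J^g$ for some $J\subseteq U$ and some $g\in G$ with $B^g=B'$. By \eqref{rigid}, both $U^g$ and $w^g$ depend only on $z|_{B'}$. Let $\bar z$ be obtained from $z$ by putting $w^g$ on each marked block. Then $z$ and $\bar z$ have the same marked blocks and the same sets $U^g$. The map $z\mapsto\bar z$ commutes with $G$, so $G_z\le G_{\bar z}$.

All the vectors $u_J$ have the same image $u^0$ under this map. Put $G^0=G_{u^0}$, and let $\hat U$ be the union of the sets $U^g$ over the blocks marked in $u^0$. Note that $G^0$ stabilises $\hat U$.

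Let $A$ consist of the elements of $G_B$ that fix both $u|_B$ and $u^0|_{X\setminus B}$. Then $A$ contains $S$ and $(G^0)_B$, and it stabilises $\hat U\setminus B$. Let $\Lambda\trianglelefteq A$ consist of the elements acting trivially at every coordinate in $\hat U\setminus B$. By (b), we have $S\le\Lambda$.

Let $Z\subseteq B$ be the union of the $A$-orbits meeting $Y$, and let $C$ be the kernel of $A$ on $W^Z$. By (a) and normality, every $\Lambda$-orbit on $Z$ has length at least $R$. So Lemma \ref{length} gives
\begin{equation}\label{short}
\ell(A/\Lambda C)\le|B|/400.
\end{equation}

{\bf Step 2.} For $J\subseteq U$, let $F_J$ be the stabiliser of $w_J$ in $A$. Then $C\le F_J\le G^0$, and $F_J$ fixes every coordinate in $Y$. For $x\in U\setminus J$, the group $F_{J\cup\{x\}}$ is the stabiliser in $F_J$ of the value $\beta_x$ at $x$.

Starting from $J=\emptyset$, add coordinates to $J$ one at a time for as long as it is possible to make $\Lambda F_J$ smaller by doing so. By \eqref{short}, this stops with $|J|\le|B|/400$. Fix this $J$, and put $\Lambda_J=\Lambda\cap F_J$. For every $x\in U\setminus J$ we now have $F_J=\Lambda_JF_{J\cup\{x\}}$. Hence the orbits of the value $\beta_x$ at $x$ under $F_J$ and under $\Lambda_J$ coincide.

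These orbits have length at most $|M|$, and $|U\setminus J|\ge|B|/400\ge R/400>4|M|$. So there are five coordinates $x_1,\dots,x_5\in U\setminus J$ for which they have the same length $d$. Put $y_i=w_{J\cup\{x_i\}}$ and $I=J\cup\{x_1\}$.

{\bf Step 3.} Let $D$ be the set of blocks $B'$ for which there are $g\in G^0$ and $i$ with $B^g=B'$ and $u_I|_{B'}=y_i^g$. Then $B\in D$. For each $B'\in D$, fix such an element $g=g(B')$.

For a map $f:D\to\{1,\dots,5\}$, let $z_f$ be the vector equal to $y_{f(B')}^{g(B')}$ on each $B'\in D$, and to $u_I$ elsewhere. Define $z_0$ in the same way, using $w_J^{g(B')}$ on $B'$. Then $\bar z_f=u^0$ for all $f$, and $u_I=z_e$ for some map $e$. Let $H$ consist of the elements of $G^0$ that fix $z_0$ and stabilise every member of $D$. We claim that
\begin{equation}\label{equal}
|z_f^H|=d^{|D|}\quad\text{for every }f.
\end{equation}

The vector $z_f$ differs from $z_0$ at exactly one coordinate of each $B'\in D$, and nowhere else. Since $H\le F_J^{g(B')}$, the group $H$ fixes this coordinate and moves the value there within a set of size $d$. Hence $|z_f^H|\le d^{|D|}$.

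Conversely, $\Lambda_J^{g(B')}$ fixes $u^0$ and $z_0|_{B'}$, and it acts trivially at all coordinates in $\hat U\setminus B'$. The vectors $z_0$ and $z_f$ agree with $u^0$ outside $\hat U$. So this group lies in $H$, and it does not alter $z_f$ outside $B'$. By Step 2, it moves $z_f|_{B'}$ through all $d$ possibilities. This proves \eqref{equal}.

{\bf Step 4.} By Theorem \ref{known}(2), we can choose $f$ so that every element of $G^0$ which stabilises $D$ and preserves $f$ stabilises each member of $D$. Put $u'=z_f$ and let $h\in G_{u'}$, so $h\in G^0$.

Let $B'\in D$ and $i=f(B')$. The restriction of $u'$ to $(B')^h$ is $y_i^{g(B')h}$. As $u'$ agrees with $u_I$ outside the members of $D$, this forces $(B')^h\in D$. By \eqref{rigid}, we also have $f((B')^h)=i$. Therefore $h$ stabilises every member of $D$, and it follows that $h$ fixes $z_0$. Thus $G_{u'}=H_{z_f}$. Finally, \eqref{equal} and the fact that $B\in D$ give
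\[|G_{u'}|=|H_{z_f}|=|H_{z_e}|\le|G_{B,u_I}|.\qedhere\]
\end{proof}

\subsection{Vectors in a largest orbit}

Suppose that $W$ is partitioned into two $M$-invariant sets, whose elements we call \emph{idle} and \emph{active}. Suppose that some idle value $\alpha$ is fixed by $M$, and let $W^*$ be a set of active values.

\begin{Prop}\label{step}
Let $(K_t,v_t)$ be a run in $M\wr P$ with $P$ transitive. Put $K=K_0$ and $v=v_0$, and let $1\le a\le a'$. Assume the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item $K_a$ acts trivially at every coordinate where $v$ is active.
\item $K_{a'}$ acts trivially at every coordinate fixed by $K_a$.
\item Let $\emptyset\ne Y^*\subseteq Z\subseteq B\subseteq X$, where $|B|\le10|Y^*|$ and no coordinate in $Z$ is fixed by $K_a$. Obtain $u$ from $v$ by replacing with $\alpha$ each value on $Z$ that is not fixed by $M$. Obtain $u^*$ from $u$ by replacing the values on $Y^*$ with any elements of $W^*$. Then fewer than $|K_v|$ elements of $K_{B,u,u^*}$ fix every coordinate in $Y^*$.
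\end{enumerate}
Then the following hold.
\begin{enumerate}[font=\normalfont]
\item If $W^*$ contains values $\lambda_i,\mu_i$ $(1\le i\le1325)$ in pairwise distinct $M$-orbits with $M_{\mu_i}\le M_{\lambda_i}$, then every $K_a$-orbit on $X$ has length less than $R$.
\item If $W^*\ne\emptyset$ and $|X|>1$, then $K_{a'}$ preserves a partition of $X$ into cells whose sizes lie between $2$ and $R^3+2$.
\end{enumerate}
\end{Prop}

\begin{Rem}\label{exact}
Condition (iii) is automatic if $M$ fixes every idle value. Indeed, $u=v$ in that case by (i), and $K_v$ contains $K_a$, which does not fix the coordinates in $Y^*$.
\end{Rem}

\begin{proof}[Proof of Proposition {\rm\ref{step}}]
(1) Suppose that $Z$ is an orbit of $S=K_a$ with $|Z|\ge R$, and define $u$ as in (iii). Then $S$ fixes $u$. Let $X_1$ consist of $Z$ and the coordinates where $v$ is active, and put $G=K_{X_1}$. Then $S\le G$, and $S$ acts trivially at every coordinate in $X_1\setminus Z$. Let $B$ be the smallest block containing $Z$ for the action of $G$ on the orbit containing $Z$.

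Suppose that $B\ne Z$. Partition $B$ into $k\ge2$ smaller blocks which are permuted primitively by $G_B$. At least two of them meet $Z$, and $S$ permutes these transitively, so they are contained in $Z$. The remaining $r\ge1$ blocks are fixed by $S$, and $r\le k/2$ by Theorem \ref{known}(3). By Jordan's theorem \cite[Theorem 13.1]{wielandt}, $G_B$ is $2$-transitive on the $k$ blocks. A two-point stabiliser in $\mathrm{A\Gamma L}_1(k)$ has order at most $\log k$, while $S$ has an orbit of length $k-r\ge k/2$ on the blocks. So Theorem \ref{known}(4) shows that $r=1$ or $k\le529$. In either case $r\le264$ and $|B|\le2|Z|$. If $B=Z$, then we put $r=0$.

Say that a value has \emph{colour} $i$ if it lies in the orbit of $\lambda_i$ or $\mu_i$, and divide the colours into $265$ palettes of five. Select one coordinate from each of the $r$ blocks outside $Z$. Some palette contains none of the colours that $u$ has at the selected coordinates. Using this palette, choose a colouring $\chi$ of $Z$ such that every element of $G_Z$ preserving $\chi$ fixes all coordinates in $Z$.

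Put $U=Y=Z$, and let $w(x)=\lambda_{\chi(x)}$ and $\beta_x=\mu_{\chi(x)}$ for $x\in Z$. If $g\in G_B$ maps $w_J$ to $w_{J'}$, then $g$ stabilises $Z$ by the choice of palette, and it preserves $\chi$. So we have a frame. Condition (a) of Lemma \ref{core} is clear. Condition (b) holds because $U^g\subseteq X_1\setminus Z$ whenever $B^g\ne B$.

Let $I$ and $u'$ be given by Lemma \ref{core}. The set of coordinates where $u'$ is active is $X_1$, so $K_{u'}=G_{u'}$. The group $G_{B,u_I}$ fixes $u$, $u_I$ and every coordinate in $Z$. Applying (iii) with all three sets equal to $Z$, we obtain $|K_{u'}|<|K_v|$. This is impossible, since $v$ lies in a largest $K$-orbit.

\medskip
(2) Let $B$ be any member of a minimal block system for $P$ with blocks of size $k\ge2$, so $P_B$ is primitive on $B$. Let $S$ be the stabiliser of $B$ in $K_{a'}$. We claim that every $S$-orbit on $B$ has length at most $R^3$.

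Suppose not. Then $k>k_0$, and by Lemma \ref{affine}(1) the union $Z$ of the $S$-orbits on $B$ of length at least $R$ has size at least $k/2$. Define $u$ as in (iii), so $S$ fixes $u$. Let $E$ be the set of coordinates in $B$ where $u$ is active. It is disjoint from $Z$, so we may choose $F$ and $U$ as in Lemma \ref{affine}(3).

Take $\beta\in W^*$. Put $G=K$ and $Y=F\cup U$, let $w$ be obtained from $u|_B$ by putting $\beta$ on $F$, and let $\beta_x=\beta$ for $x\in U$. The set of coordinates where $w_J$ is active is $E\cup F\cup J$, so we have a frame, and condition (a) of Lemma \ref{core} holds.

To check (b), suppose that $B^g\ne B$ and $u|_{B^g}=w_J^g$. Then $v$ agrees with $u$ on $B^g$, and is active at some coordinate of $B^g$. By (i), $K_a$ stabilises $B^g$. Since $K_a$ fixes $v$, it fixes every coordinate in $U^g$ by \eqref{rigid}. Now (ii) gives (b).

Lemma \ref{core} yields $I$ and $u'$ with $|K_{u'}|\le|K_{B,u_I}|$. Applying (iii) with $Y^*=F\cup I$, we obtain $|K_{u'}|<|K_v|$. This contradiction proves the claim.

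Finally, take one block $B$ from each $K_{a'}$-orbit on the block system. Use the non-trivial orbits of its stabiliser as cells, group the fixed coordinates in pairs, and add a leftover coordinate to any cell in $B$. The images of these cells under $K_{a'}$ form the required partition.
\end{proof}

\section{Wreath products with a fixed bottom group}\label{secbounded}

Our aim here is the following result.

\begin{Th}\label{bounded}
If $M$ is a solvable permutation group, then $\gamma(M)$ is finite.
\end{Th}

\begin{proof}
In any run, each group $K_1(x)$ fixes a value. So by Lemma \ref{local}(1) we may assume that $M$ has a fixed point, that is, $M$ has depth $0$. We prove the theorem for all groups of depth $j\le13$, by downward induction on $j$, and for fixed $j$ by induction on $|M|$. In this proof, ``bounded'' means bounded in terms of the permutation group $M$ alone.

Consider a run in $M\wr P$. By Lemma \ref{restrict}, we may assume that $P$ is transitive. Put $K=K_0$, $v=v_0$ and $R=R(M)$. Call a value idle if $M$ fixes it, and let $W^*$ be the set of all active values.

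If $v(x)$ is active, then $K_1(x)$ is a proper subgroup of $M$. By induction and Lemma \ref{local}(1), condition (i) of Proposition \ref{step} holds for some bounded $a\ge1$. By Lemma \ref{local}(2), condition (ii) holds for some bounded $a'$. Condition (iii) holds by Remark \ref{exact}.

\medskip
{\bf Case 1:} $j=13$. By Lemma \ref{local}(2), it suffices to show that the $K_a$-orbits on $X$ have length less than $R$.

Assume first that there are at most four idle values. Discard those pairs in Lemma \ref{pairs} for which $\lambda_i$ is idle. At least $1325$ pairs remain, and they consist of active values. So Proposition \ref{step}(1) applies.

Now assume that there are at least five idle values, and let $D$ be the set of coordinates where $v$ is idle. By Theorem \ref{known}(2), we can replace the values on $D$ by idle values so that the stabiliser of the new vector $v'$ fixes every coordinate in $D$. Then $K_{v'}\le K_v$, and equality holds since $v$ lies in a largest orbit. Together with (i), this shows that $K_a$ fixes every coordinate.

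\medskip
{\bf Case 2:} $j<13$. By Lemma \ref{local}(2), we may assume that $|X|>1$. If $M\ne1$, then Proposition \ref{step}(2) shows that $K_{a'}$ preserves a partition of $X$ into cells of size between $2$ and $R^3+2$.

If $M=1$, consider a minimal block system for $P$ with blocks of size $k\ge2$. If $k\ge k_0$, then $K_1=1$ by \eqref{group} and Lemmas \ref{affine}(2) and \ref{local}(3). Otherwise $k<R$, and we take the blocks as cells.

Restrict the run, from time $a'$ onwards, to the union of an orbit of cells. By \eqref{group}, we obtain a run in $(M\wr T)\wr P'$, where $M\wr T$ has depth $j+1$. There are only finitely many possibilities for $T$, so the result follows by induction.
\end{proof}

\section{Wreath products with a large bottom group}\label{seclarge}

The bound obtained above depends on $M$. We now remove this dependence for the bottom groups that occur in primitive groups.

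\begin{Th}\label{large}
For each $\eps\in(0,1]$ there are constants $m_0$ and $c$ such that the following holds for all $m\ge m_0$. Let $M_0\le\Sym(W_0)$ be a solvable group fixing a point $\alpha$, with
$$|M_0|\le m,\qquad|W_0|\ge m^\eps,\qquad\fpr(g)\le m^{-\eps}\ \text{ for all }1\ne g\in M_0.$$
Let $(K_t,v_t)$ be a run in $M_0\wr P$, with $P$ solvable. Assume that either
\begin{enumerate}[label={\rm(\alph*)}]
\item the stabiliser in $M_0$ of each point other than $\alpha$ has order at most $m^{\eps/2}$; or
\item $|K_t(x):K_t[x]|\le m^{\eps/100}$ for all $t$ and $x$.
\end{enumerate}
Then $K_c=1$.
\end{Th}

\begin{proof}
Put $\eta=\eps/100$. Throughout, $m$ is large in terms of $\eps$, and ``bounded'' means bounded in terms of $\eps$. The hypotheses are inherited by restrictions of the run, including those in Lemma \ref{local}(1).

The average order of a point stabiliser in $A\le M_0$ is at most $1+|A|m^{-\eps}$. Hence
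\begin{equation}\label{orbit}
A\text{ has an orbit on $W_0$ of length at least }\tfrac12\min\{|A|,m^\eps\}.
\end{equation}
If $|M_0|\le m^\eps/10$, then at least nine tenths of $W_0$ lies in regular orbits, so there are at least nine such orbits and Lemma \ref{local}(3) applies. We may therefore assume that $|M_0|>m^\eps/10$. By induction on $\lceil\log|M_0|/(\eta\log m)\rceil$, which is bounded, we may also assume the result for subgroups of $M_0$ of index at least $m^\eta$.

\medskip
{\bf Step 1.} Call a point of $W_0$ idle if its $M_0$-orbit has length less than $m^\eta$. In case (a), the only idle point is $\alpha$. By \eqref{orbit}, we may fix $\beta\in W_0$ whose orbit has length at least $m^\eps/20$.

Call a coordinate $x$ \emph{weak at time $t$} if $|M_0:K_t(x)|\ge m^\eta$. If $v_t(x)$ is active, then $x$ is weak at time $t+1$. So by induction and Lemma \ref{local}(1), there is a bounded $\tau\ge1$ such that
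\begin{equation}\label{die}
K_{t+\tau}\text{ acts trivially at }x\text{ if $v_t(x)$ is active or $x$ is weak at time }t.
\end{equation}
In case (b), if $x$ is not weak at time $t$, then $|M_0:K_t[x]|\le m^{2\eta}$, and so
\begin{equation}\label{gain}
|\beta^{K_t[x]}|\ge m^{\eps/2}.
\end{equation}

{\bf Step 2.} Define $E_0=m$ and $E_{h+1}=2^{E_h}$. We show that, for some bounded $\tau'$,
\begin{equation}\label{tower}
K_{t+\tau'}\text{ acts trivially at }x\text{ whenever }|x^{K_t}|\le E_{28}.
\end{equation}
By restricting the run, we may assume that $t=0$ and that $P$ is transitive of degree $n\le E_{28}$. Put $K=K_0$ and $v=v_0$. For $Y\subseteq X$, let $H$ be the stabiliser in $K$ of both $Y$ and $v|_{X\setminus Y}$. Replacing $v|_Y$ by $w\in W_0^Y$ gives a vector whose stabiliser has order at most $|P:P_Y|\,|H_w|$. Since $v$ lies in a largest orbit,
\begin{equation}\label{compare}
|w^H|\le|P:P_Y|\cdot|(v|_Y)^H|\quad\text{for all }w\in W_0^Y.
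\end{equation}

Suppose first that $n\le m^\eta$. If $v(x)$ is idle, then \eqref{compare} with $Y=\{x\}$ shows that every orbit of $K_1(x)$ has length at most $m^{2\eta}$. So $|K_1(x)|\le2m^{2\eta}$ by \eqref{orbit}. Thus every coordinate is weak at time $1$, and $K_{\tau+1}=1$.

For general $n$, put $C=40/\eps$. We claim that every non-trivial orbit of $K_{\tau+2}$ on $X$ has length at most $(C\log n)^2$. For large $m$, at most $57$ applications of $n\mapsto(C\log n)^2$ bring $E_{28}$ below $m^\eta$. So this claim implies \eqref{tower}.

Let $S=K_\tau$, and let $O$ be a non-trivial $S$-orbit on $X$. Take $x\in O$ and a maximal chain of blocks for $P$ from $\{x\}$ to $X$. Let $B$ be the largest member of the chain not stabilised by $S$, and let $Y$ be the union of its images under $S$. Then $O\subseteq Y$ and $S\le H$. The set $Y$ is a union of images of $B$ inside the next block of the chain, so $|P:P_Y|\le n^5$ by Theorem \ref{known}(3). No coordinate in $Y$ is fixed by $S$. By \eqref{die}, $v$ is idle on $Y$ and no coordinate in $Y$ is weak at time $0$.

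In case (a), $H$ fixes $v|_Y$, so all its orbits on $W_0^Y$ have length at most $n^5$. The bound on fixed point ratios gives a base for $M_0$ of size $\lfloor1/\eps\rfloor+1$. Take the corresponding constant vectors, and three vectors with values in $\{\alpha,\beta\}$ which encode a colouring as in Theorem \ref{known}(2). They form a base of size at most $5/\eps$ for $H$ on $W_0^Y$. Hence $H$ induces a group of order at most $n^C$ on $W_0^Y$.

In case (b), take $w$ to be constant with value $\beta$. Then \eqref{gain} and \eqref{compare} give $m^{\eps|Y|/2}\le n^5(3m^\eta)^{|Y|}$, so $m^{\eps|Y|/4}\le n^5$. Again $H$ induces a group of order at most $(3m)^{|Y|}\le n^C$ on $W_0^Y$.

So in both cases the group $\Gamma$ induced by $S$ on $W_0^O$ has order at most $n^C$. Suppose that $|O|>(\log|\Gamma|)^2$. There is a set of at most $\log|\Gamma|$ coordinates such that only the identity of $\Gamma$ acts trivially at all of them, and the same is true of each image of this set. By transitivity, a non-identity $g\in\Gamma$ fails to act trivially at some number $r\ge|O|/\log|\Gamma|>\log|\Gamma|$ of coordinates. Its fixed point ratio on $W_0^O$ is then at most $m^{-\eps r/2}\le2^{-r}<1/|\Gamma|$. So $\Gamma$ has a regular orbit, and $K_{\tau+2}$ acts trivially on $W_0^O$ by Lemma \ref{restrict}. This proves the claim.

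\medskip
{\bf Step 3.} We prove the following statement by downward induction on $j\le13$. Suppose that the run lies in $M\wr P$, where $P$ is transitive on a set of cells of size $s\le E_{2j}$, and $M=M_0\wr T$ has depth $j$. Then the run has bounded length. The case $j=0$ gives the theorem.

Put $K=K_0$, $v=v_0$ and $R=R(M)$. Since $|M|\le(3m)^s$, it follows from \eqref{defR} that
\begin{equation}\label{size}
s(R^3+2)\le E_{2j+2}.
\end{equation}
We apply Proposition \ref{step} with the cells as coordinates. Call a value in $W_0^s$ idle if all its entries are idle. The constant value with entries $\alpha$ is idle and fixed by $M$. Let $W^*$ consist of the values with all entries in $\{\alpha,\beta\}$ and at least a quarter of them equal to $\beta$.

Suppose that a cell contains a coordinate which is weak at time $0$, or at which $v$ is active. Then $K_\tau$ stabilises this cell by \eqref{die}, so $K_{\tau+\tau'}$ acts trivially at it by \eqref{tower}. Thus (i) holds with $a=\tau+\tau'$. By \eqref{tower} again, (ii) holds with $a'=a+\tau'$. In case (a), condition (iii) holds by Remark \ref{exact}.

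In case (b), take $Y^*,Z,B,u,u^*$ as in (iii), and put $N=s|B|$. The cells in $Z$ are not fixed by $K_a$. So $v$ is idle at all their coordinates, and none of these coordinates is weak at time $0$. The elements of $K_{B,u}$ fixing all $N$ coordinates in $B$ form a subgroup of index at most $3^N$. The orbit of $v$ under this subgroup has length at most $m^{\eta N}$. Therefore
$$|K_{B,u}|\le(3m^\eta)^N|K_v|.$$
On the other hand, $K_{B,u}$ contains $K[x]$ for every coordinate $x$ in a cell of $Z$, and $u^*$ has the entry $\beta$ at $N/40$ or more of these coordinates. By \eqref{gain},
$$|K_{B,u,u^*}|\le m^{-\eps N/80}|K_{B,u}|\le(3m^{-\eps/400})^N|K_v|<|K_v|.$$
So (iii) holds in this case too.

If $j=13$, then Lemma \ref{pairs} and Proposition \ref{step}(1) show that the orbits of $K_a$ on the original coordinates have length at most $sR\le E_{28}$. We conclude by \eqref{tower}, which also deals with the case of a single cell.

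If $j<13$ and there is more than one cell, then Proposition \ref{step}(2) groups the cells into larger cells permuted by $K_{a'}$. Their sizes are at most $E_{2j+2}$ by \eqref{size}. Restrict the run to the union of an orbit of these larger cells, and apply \eqref{group} and the inductive hypothesis.
\end{proof}

\section{Primitive groups}\label{secprim}

\subsection{Affine groups}

\begin{proof}[Proof of Theorem {\rm\ref{thA}}]
By Lemma \ref{restrict}, it suffices to bound the length of every run in an irreducible solvable subgroup of $\GL_n(q)$. By \cite[\S18, Theorem 5]{sup}, such a group lies in $M\wr P$, where $P$ is solvable and $M$ is a primitive maximal solvable subgroup of $\GL_d(q)$ acting on $W=\mathbb{F}_q^d$. We use three standard properties of $M$, for which see \cite[Theorems 3.1 and 3.2 and Lemma 3.3]{bay}:
\begin{itemize}
\item $|M|\le|W|^{9/4}$;
\item each non-identity element of $M$ fixes at most $|W|^{3/4}$ vectors;
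\item $M$ has a normal subgroup of index at most $d^{13/2}$ which is the multiplicative group of a field of matrices, and so is semiregular on $W\setminus\{0\}$.
\end{itemize}
In particular, the stabiliser of a non-zero vector has order at most $(\log|W|)^{13/2}$. If $|W|$ is sufficiently large, then Theorem \ref{large}(a) applies with $\alpha=0$, $m=|W|^{9/4}$ and $\eps=1/9$. Only finitely many groups $M$ remain, and they are covered by Theorem \ref{bounded}.
\end{proof}

\subsection{Almost simple groups and groups of product type}

We first record the estimates that we need.

\begin{Lem}\label{fprlem}
There is an absolute constant $\eps\in(0,1]$ with the following property. Let $L\le\Sym(W)$ be an almost simple primitive group with socle $T$ and solvable stabiliser $L_\alpha$. Let $\varphi$ be the largest fixed point ratio of a non-identity element of $L$. Then $\varphi\to0$ as $|W|\to\infty$, and for all sufficiently large $|W|$ we have
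$$|L_\alpha|\le\varphi^{-1/\eps}\qquad\text{and}\qquad|\Out(T)|\le\varphi^{-1/100}.$$
\end{Lem}

\begin{proof}
We may ignore finitely many groups $T$. It suffices to consider elements $g\in L_\alpha$ of prime order, and we note that $\fpr(g)\le|L_\alpha|/|g^L|$.

{\bf Case 1:} $T$ is alternating of large degree $n$. The intransitive and imprimitive maximal subgroups are not solvable, so $L_\alpha$ is primitive of degree $n$. By Theorem \ref{known}(3), $|L_\alpha|\le n^4$ and $g$ moves at least $n/2$ points. Hence $|g^L|\ge2^{n/5}$ and $\varphi\le n^42^{-n/5}$, while $|\Out(T)|=2$.

{\bf Case 2:} $T$ is classical over $\mathbb{F}_q$, of characteristic $p$ and dimension $n\ge n_1$, where $n_1$ is a large absolute constant. The point stabilisers in subspace actions are not solvable, so the action is not a subspace action. By Liebeck and Shalev \cite[Theorem $(*)$]{ls}, we have $\fpr(g)<|g^L|^{-\delta}$ for an absolute constant $\delta>0$. Every proper subgroup of $T$ has index at least $q^{n/2}$, so $\varphi\le q^{-\delta n/2}$.

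Since $L_\alpha$ is maximal and not parabolic, the Borel--Tits Theorem gives $O_p(T_\alpha)=1$. So the preimage of $T_\alpha$ in the corresponding quasisimple linear group acts faithfully on the direct sum of the composition factors of the natural module. This module has order at most $q^{2n}$, so $|T_\alpha|\le q^{9n/2}$ by \cite{palfy,wolf}. Also $|\Out(T)|\le2n\log q$, so $|L_\alpha|\le q^{6n}$. The required inequalities follow if $n_1$ is large enough.

{\bf Case 3:} $T$ is any other group of Lie type over $\mathbb{F}_q$. Here the rank is bounded and $q$ is large, so $|L|\le q^{O(1)}$ and $|\Out(T)|=O(\log q)$. It suffices to show that $\varphi\le q^{-1/3}$. Liebeck and Saxl \cite{lsaxl} prove that $\varphi\le4/(3q)$, unless $T=\PSL_2(q)$ or $T$ belongs to a finite list.

Let $T=\PSL_2(q)$. If $W$ is the projective line, then $g$ fixes at most $\sqrt q+1$ points. Otherwise $|L_\alpha|=O(q\log q)$, while $|g^L|\ge q^{3/2}/2$. In both cases $\varphi\le q^{-1/3}$ for large $q$.
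\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thB}}]
We have $T^X\le G\le L\wr P$ acting on $W^X$, with $|X|\ge1$. Here $L\le\Sym(W)$ is the almost simple primitive group induced on a coordinate, $T$ is its socle, and $P$ is the group induced by $G$ on $X$. By transitivity, we may assume that the first point chosen is the constant vector $\omega$ with value $\alpha$. Since $G=T^XG_\omega$ and $T_\alpha^X\le G_\omega$, both $P$ and $L_\alpha$ are sections of $G_\omega$, and so they are solvable.

The remaining steps of the greedy algorithm give a run $(K_t,v_t)$ in $L_\alpha\wr P$, where $K_t$ is the stabiliser in $G$ of $\omega,v_0,\dots,v_{t-1}$. For each coordinate $x$, the group $K_t(x)$ fixes $\alpha,v_0(x),\dots,v_{t-1}(x)$, and $K_t[x]$ contains the pointwise stabiliser of these points in $T$. Hence
$$|K_t(x):K_t[x]|\le|L:T|\le|\Out(T)|.$$

Take $\eps$ and $\varphi$ from Lemma \ref{fprlem}, and put $m=\varphi^{-1/\eps}$. As $L_\alpha\ne1$, we have $|W|\ge1/\varphi=m^\eps$. If $|W|$ is sufficiently large, then Theorem \ref{large}(b) applies with $M_0=L_\alpha$. Only finitely many permutation groups $L_\alpha\le\Sym(W)$ remain, and they are covered by Theorem \ref{bounded}.
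\end{proof}

If $G$ is a primitive affine group with solvable stabiliser $K$, then $K$ is an irreducible linear group and $\cG(G)=1+\cG(K)$. So Theorem \ref{main} follows from Theorems \ref{thA} and \ref{thB}.

\end{document}
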